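\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Brouwer's Theorem for Compositions of Derivatives\\ and of Connectivity Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve two $n$-dimensional forms of the fixed point problem for compositions of derivatives. Any finite composition of self-maps of a convex body, each a gradient of an everywhere differentiable function, has a fixed point if an arbitrarily small error is allowed at each step. The errors cannot be removed, even in the plane. Any finite composition of connectivity maps of the $n$-cube ($n\ge2$) is almost continuous and has an exact fixed point. We also obtain a Darboux theorem for gradients in terms of the Brouwer degree, and the minimax principle for all differentiable functions on $\R^n$.
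\end{abstract}

\section*{Introduction}

Elekes, Keleti and Prokaj \cite{EKP}, and independently Cs\"ornyei, O'Neil and Preiss \cite{CNP}, answered a question of K.~Ciesielski by finding a fixed point for the composition of any two derivatives that map $[0,1]$ into itself. Equivalently, one may compose two Darboux Baire-1 functions. Szuca \cite{Sz} extended this to any finite number of functions. So on the line, Brouwer's theorem holds for compositions of derivatives. The proofs depend on the order of the line or on the topology of the plane. Here we ask what is true in $\R^n$, where derivatives and Darboux-like functions lead to two different problems.

We begin with derivatives. Let $K\subset\R^n$ be a convex body, that is, a compact convex set with non-empty interior. We call $f:K\to\R^n$ a \emph{gradient} if $f=\nabla F$ on $K$, where $F$ is differentiable at every point of a neighborhood of $K$.

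\begin{theorem}\label{thm:grad}
Suppose that each of $f_1,\dots,f_k:K\to K$ is a gradient or is continuous. Then for every $\eps>0$ there are points $x_1,\dots,x_k,x_{k+1}\in K$ such that $x_{k+1}=x_1$ and
\[
|f_i(x_i)-x_{i+1}|<\eps\qquad(i=1,\dots,k).
\]
\end{theorem}

By compactness, this says that the closures of the graphs of the $f_i$, composed as relations, have a fixed point. If we also took the convex hulls of the vertical sections of these closures, then Kakutani's theorem would give the conclusion for arbitrary maps. For $n=1$ the sections are already convex, by Darboux's theorem. Theorem~\ref{thm:grad} shows that convex hulls are unnecessary in every dimension.

The form of the conclusion is forced. In Section~\ref{sec:ex} we give two gradients on a square whose composition has no fixed point, and three whose composition moves every point by more than $1/2$.

We turn to Darboux-like functions. In the plane, even a single Baire-1 map that preserves connected sets may have no fixed point (see Section~\ref{sec:ex}). The appropriate class was proposed by Nash \cite{Na}: $f$ is a \emph{connectivity map} if its graph over every connected set is connected. Hamilton \cite{Ha} and Stallings \cite{St} solved Nash's problem by proving that every connectivity map of the cube $I^n=[0,1]^n$ into itself has a fixed point. Stallings showed that for $n\ge2$ such a map is \emph{almost continuous}: every open subset of $I^n\times I^n$ that contains its graph also contains the graph of a continuous map $I^n\to I^n$.

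Connectivity maps can be very irregular. For instance, every function $\R^n\to\R$ is a sum of $n+1$ of them \cite{CW}. They are not closed under composition (Remark~\ref{rem:notclosed}). Nevertheless we have our second main result.

\begin{theorem}\label{thm:conn}
Let $n\ge2$ and let $f_1,\dots,f_k:I^n\to I^n$ be connectivity maps. Then $f_k\circ\dots\circ f_1$ is almost continuous and has a fixed point.
\end{theorem}

This also contains the theorems of \cite{CNP,EKP,Sz}. Indeed, by a theorem of Brown, Humke and Laczkovich \cite{BHL}, for each Darboux Baire-1 function $f:I\to I$ there is a connectivity map $\hat f:I^2\to I$ with $\hat f(x,0)=f(x)$. Apply Theorem~\ref{thm:conn} to the maps $(\hat f_i,0)$. If an open set $G\subset I\times I$ contains the graph of $f_k\circ\dots\circ f_1$, then the open set $\{(x,y,x',y'): y>0\text{ or }(x,x')\in G\}$ contains the graph of the composition of the maps $(\hat f_i,0)$. It therefore contains a continuous graph, and setting $y=0$ we find a continuous graph in $G$. An almost continuous function on $I$ has a connected graph \cite{St}, so we obtain the following.

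\begin{corollary}
Every finite composition of Darboux Baire-1 functions $I\to I$, and in particular of derivatives, is almost continuous, has a connected graph and has a fixed point.
\end{corollary}

The connectedness of the graph was asked for in \cite{BC} and \cite{CS}.

The proof of Theorem~\ref{thm:grad} yields two more results on differentiable functions. Mal\'y \cite{Ma} proved that a gradient maps convex bodies onto connected sets. The next theorem gives an intermediate value property for values that are surrounded in the sense of degree.

\begin{theorem}\label{thm:darboux}
Let $D\subset\R^n$ be bounded and open. Let $F$ be differentiable in a neighborhood of $\cl D$, with $\nabla F$ continuous at the points of $\partial D$. If the restriction of $\nabla F$ to $\partial D$ omits $p$ and has non-zero degree about $p$, then $p\in\cl(\nabla F(D))$.
\end{theorem}

The argument of \cite{EKP} looks for a saddle point of a particular differentiable function of two variables. For general differentiable functions we prove the following.

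\begin{theorem}\label{thm:minimax}
Let $H:\R^n\to\R$ be differentiable, $P$ a compact polyhedron, $P_0\subset P$ closed and non-empty, and $e:P_0\to\R^n$ continuous. Let $c$ be the infimum of $\max H\circ u$ over the continuous extensions $u:P\to\R^n$ of $e$. If $c>\max H\circ e$, then there are points $x_m$ with $H(x_m)\to c$ and $\nabla H(x_m)\to0$.
\end{theorem}

For $C^1$ functions this is the classical principle behind the mountain pass and saddle point theorems (see \cite{Ra}). The non-smooth versions, such as \cite{Ch,Ka}, use generalized notions of critical point, and their conclusions do not say that the gradient itself is small anywhere.

\section*{Preliminaries}

The closed ball with center $z$ and radius $r$ is $B(z,r)$, and $S^k$ is the $k$-dimensional sphere. We write $\{H<t\}$ for the set of those points of the domain of $H$ where $H<t$, and similarly for other conditions. A \emph{polyhedron} is the space of a finite simplicial complex. \emph{Differentiable} means Fr\'echet differentiable at every point. If $F$ is differentiable on an open set $\Omega\subset\R^n$, then
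\[
\Gamma(F)=\cl\{(x,\nabla F(x)):x\in\Omega\}\subset\R^n\times\R^n .
\]
The Brouwer degree is denoted by $\deg(g,D,0)$. For subsets of $I^n$, topological notions are taken relative to $I^n$.

We use the unicoherence of the cube: if two closed connected sets cover $I^n$, then their intersection is connected. About connectivity maps we need only the following theorem of Hamilton \cite{Ha} and Stallings \cite{St}. \emph{If $n\ge2$, then every connectivity map $f:I^n\to I^n$ is peripherally continuous. That is, given open sets $B\ni x$ and $W\ni f(x)$, there is an open set $U$ with $x\in U\subset B$ and $f(\partial U)\subset W$.}

\section{Skeleton of the proof of Theorem~\ref{thm:grad}}

A discontinuous gradient does not provide a flow along which the function can be decreased. Our substitute rests on the following description of sublevel sets, which is proved in Section~\ref{sec:local}.

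\begin{theorem}\label{thm:local}
Let $H$ be differentiable in a neighborhood of $B=B(z,r)\subset\R^n$. Suppose that there are $\delta>0$ and an affine function $A$ such that
\[
|\nabla H|\ge\delta\quad\text{and}\quad|H-A|\le\delta r/20\qquad\text{on }B.
\]
Then, for every $k\ge0$ and $t\in\R$, each continuous map $S^k\to B(z,r/2)\cap\{H<t\}$ is null-homotopic in $B\cap\{H<t\}$.
\end{theorem}

Differentiability at $z$ makes the second inequality automatic for small $r$. In the same section we derive the following consequence.

\begin{theorem}\label{thm:push}
Let $H$ be differentiable on an open set $\Omega\subset\R^n$, let $P$ be a polyhedron, and let $u:P\to\{H\le0\}$ be continuous. If $|\nabla H|$ is bounded away from zero in a neighborhood of $u(P)$, then $u$ is a uniform limit of continuous maps $P\to\{H<0\}$.
\end{theorem}

Taking this for granted, we prove a statement that includes both Theorem~\ref{thm:grad} and Theorem~\ref{thm:darboux}.

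\begin{theorem}\label{thm:meet}
Let $F$ be differentiable on an open set $\Omega\subset\R^n$, and let $D\subset\R^n$ be bounded and open. Let $\varphi:\cl D\to\Omega$ and $\psi,g:\cl D\to\R^n$ be continuous. Suppose that for some $\gamma>0$
\begin{equation}\label{eq:boundary}
\langle\nabla F(x)-\psi(s),g(s)\rangle\ge\gamma
\quad\text{whenever } s\in\partial D,\ x\in\Omega,\ |x-\varphi(s)|<\gamma .
\end{equation}
If $\deg(g,D,0)\ne0$, then $(\varphi(s),\psi(s))\in\Gamma(F)$ for some $s\in D$.
\end{theorem}

\begin{proof}
Suppose that there is no such $s$. By (\ref{eq:boundary}) there is none on $\partial D$ either. Extend $\varphi$ and $\psi$ continuously to $\R^n$, and choose a polyhedron $P\supset\cl D$ on which $\varphi$ still takes values in $\Omega$ and $(\varphi,\psi)$ still avoids $\Gamma(F)$.

As in \cite{EKP}, where the function $F(x)+G(y)-xy$ is used, we pass to an auxiliary function of more variables. Put
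\[
H(x,y,p)=F(y)-F(x)-\langle p,y-x\rangle\qquad(x,y\in\Omega,\ p\in\R^n)
\]
and $u(s)=(\varphi(s),\varphi(s),\psi(s))$ for $s\in P$. Then $H\circ u=0$. The gradient of $H$ in the variable $y$ is $\nabla F(y)-p$, and its length is at least the distance of $(y,p)$ from $\Gamma(F)$. So $|\nabla H|$ is bounded away from zero near the compact set $u(P)$.

Take $0<\eps<\gamma$ so small that $\eps\max|g|<\gamma$ and $B(\varphi(s),\eps)\subset\Omega$ for all $s\in P$. Theorem~\ref{thm:push} gives a continuous map $s\mapsto(x(s),y(s),p(s))$ into $\{H<0\}$ whose distance from $u$ is less than $\eps$. Let $d(s)=x(s)-y(s)$. By the mean value theorem, for each $s$ there is a point $\xi$ on the segment between $x(s)$ and $y(s)$ such that
\[
\langle\nabla F(\xi)-p(s),d(s)\rangle=-H(x(s),y(s),p(s))>0 .
\]
In particular $d$ has no zero, so $\deg(d,D,0)=0$. If $s\in\partial D$, then $|\xi-\varphi(s)|<\gamma$ and (\ref{eq:boundary}) give
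\[
\langle\nabla F(\xi)-p(s),g(s)\rangle\ge\gamma-\eps\max|g|>0 .
\]
Hence for $s\in\partial D$ the segment between $d(s)$ and $g(s)$ misses the origin. Thus $\deg(g,D,0)=\deg(d,D,0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grad}]
Indices are read modulo $k$. Choose a continuous $\pi:\R^n\to\interior K$ with $|\pi(x)-x|<\eps$ for $x\in K$. For example, take the nearest point projection to $K$ followed by a slight contraction towards an interior point.

For $s=(s_1,\dots,s_k)\in(\R^n)^k$ let $\varphi_i(s)=\pi(s_{i-1})$. If $f_i$ is a gradient, write $f_i=\nabla F_i$ and let $\psi_i(s)=s_i$. Otherwise $f_i$ is continuous, and we let $F_i=0$ and $\psi_i(s)=s_i-f_i(\varphi_i(s))$. Define
\[
F(x_1,\dots,x_k)=F_1(x_1)+\dots+F_k(x_k)\quad\text{on }\Omega=(\interior K)^k .
\]
Both $\nabla F$ and $\psi(s)-s$ are bounded. So the hypotheses of Theorem~\ref{thm:meet} hold when $g(s)=-s$ and $D$ is a large open ball about the origin.

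We obtain a point $s$ and a sequence $x^m\to\varphi(s)$ in $\Omega$ with $\nabla F(x^m)\to\psi(s)$. For both kinds of index this implies $f_i(x_i^m)\to s_i$, and so $s_i\in K$. Since $x^m_{i+1}\to\pi(s_i)$ and $|\pi(s_i)-s_i|<\eps$, the points $x_i^m$ have the required property for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:darboux}]
Apply Theorem~\ref{thm:meet} with $\varphi(s)=s$, $\psi(s)=p$, and with $g$ a continuous extension to $\cl D$ of the restriction of $\nabla F-p$ to $\partial D$. Condition (\ref{eq:boundary}) holds because $\partial D$ is compact, $g$ does not vanish on it, and $\nabla F$ is continuous at each of its points.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

We use induction on $k$, for all functions $H$ simultaneously. If small spheres of dimension less than $k$ can be filled, then $k$-dimensional polyhedra can be moved to lower levels. Once a $k$-sphere has been moved low enough, it lies in a convex subset of the original sublevel set, where it can be filled.

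In the two lemmas below, $k\ge0$ is fixed and \emph{Theorem~\ref{thm:local} is assumed for spheres of dimension less than $k$}. For $k=0$ nothing is assumed. The first lemma combines the perturbation used in Ekeland's principle \cite{Ek} with the extension over skeleta familiar from selection theory \cite{Mi}.

\begin{lemma}\label{lem:step}
Let $H$ and $w$ be differentiable on an open set $\Omega\subset\R^n$, let $C\subset\Omega$ be compact, and let $a\ge0$, $\delta>0$. Suppose that the functions $H_\tau=H-\tau w$ $(0\le\tau\le a)$ satisfy $|\nabla H_\tau|\ge\delta$ on a common neighborhood of $C$. Then for each $\eps>0$ there is $\eta>0$ with the following property.

If $\tau\in[0,a]$, $t\in\R$, $P$ is a polyhedron of dimension at most $k$, and
\[
u:P\to\{H_\tau<t\}\cup\bigl(C\cap\{H_\tau<t+\eta\}\bigr)
\]
is continuous, then there is a continuous $v:P\to\{H_\tau<t\}$ such that $|v-u|<\eps$, and $v(s)=u(s)$ whenever $\dist(u(s),C)\ge\eps$.
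\end{lemma}

\begin{proof}
We may assume that $C\neq\emptyset$. Decreasing $\eps$, we may also assume that $B(z,\eps)$ lies in the given neighborhood for every $z\in C$.

First we show that for each $R\in(0,\eps)$ there is $\rho\in(0,R)$ such that the following holds.
\begin{itemize}
\item[$(*)$] For all $z\in C$, $\tau\in[0,a]$, $t\in\R$ and $0\le j<k$, every continuous map $S^j\to B(z,\rho)\cap\{H_\tau<t\}$ is null-homotopic in $B(z,R)\cap\{H_\tau<t\}$.
\end{itemize}
Let $y\in C$. Since $H$ and $w$ are differentiable at $y$ and $\tau$ is bounded, there is $r_y\in(0,R/2)$ such that on $B(y,r_y)$ every $H_\tau$ differs from its first order Taylor polynomial at $y$ by at most $\delta r_y/20$. Cover $C$ by finitely many of the balls $B(y,r_y/4)$, and let $\rho$ be the least of their radii. If $z$ lies in one of these balls $B(y,r_y/4)$, then
\[
B(z,\rho)\subset B(y,r_y/2)\subset B(y,r_y)\subset B(z,R).
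\]
So $(*)$ follows from the induction hypothesis.

Put $\rho_k=\eps/4$. For $j=k-1,\dots,0$ choose $\rho_j<\rho_{j+1}/2$ so that $(*)$ holds with $R=\rho_{j+1}$ and $\rho=2\rho_j$. Let $\eta=\delta\rho_0/2$.

Next we lower single points. For $z\in C$, minimize $H_\tau(y)+\frac\delta2|y-z|$ over $y\in B(z,\rho_0)$. At any point the first term decreases at rate at least $\delta$ in some direction, while the second is $\delta/2$-Lipschitz. So the minimum is attained on the boundary of the ball. Comparing it with the value at $z$, we find that
\begin{equation}\label{eq:vertex}
H_\tau(y)\le H_\tau(z)-\eta\quad\text{for some }y\in B(z,\rho_0).
\end{equation}

Now let $\tau,t,P,u$ be given. Triangulate $P$ so that $\diam u(\sigma)<\rho_0$ for every closed simplex $\sigma$. Call $\sigma$ \emph{good} if $u(\sigma)\subset\{H_\tau<t\}$, and \emph{bad} otherwise. The good simplices form a subcomplex, and on it we put $v=u$. For each bad $\sigma$ choose $z_\sigma\in u(\sigma)$ with $H_\tau(z_\sigma)\ge t$. Then $z_\sigma\in C$ and $H_\tau(z_\sigma)<t+\eta$.

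We define $v$ on the bad simplices, in order of increasing dimension, so that
\[
v(\sigma)\subset B(z_\sigma,\rho_{\dim\sigma})\cap\{H_\tau<t\}.
\]
For vertices this is possible by (\ref{eq:vertex}). Let $\sigma$ be bad and of dimension $j+1\le k$. On a good face of $\sigma$ the values of $v$ lie in $B(z_\sigma,\rho_0)$. On a bad proper face $\sigma'$ they lie in $B(z_{\sigma'},\rho_j)$, and $|z_{\sigma'}-z_\sigma|<\rho_0$. Therefore $v$ maps the $j$-sphere $\partial\sigma$ into $B(z_\sigma,2\rho_j)\cap\{H_\tau<t\}$, and $(*)$ provides the extension to $\sigma$.

On a bad simplex we have $|v-u|<\rho_k+\rho_0<\eps$ and $\dist(u,C)<\rho_0<\eps$. At all other points $v=u$.
\end{proof}

We iterate this step. A cut-off function confines the changes to a compact set, so that one $\eta$ serves throughout.

\begin{lemma}\label{lem:chain}
Let $H$ be differentiable on an open set $\Omega\subset\R^n$, let $w:\Omega\to[0,1]$ be smooth with compact support, and let $t\in\R$ and $a,\delta>0$. Suppose that $a|\nabla w|\le\delta/2$, and that $|\nabla H|\ge\delta$ on a neighborhood of
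\[
C=\supp w\cap\{t-a\le H\le t\}.
\]
Let $P$ be a polyhedron of dimension at most $k$ and let $u:P\to\{w=1\}\cap\{H<t\}$ be continuous. Then for every $\eps>0$ there are continuous maps $u=u_0,u_1,\dots,u_N:P\to\{H<t\}$ such that
\[
|u_{i+1}-u_i|<\eps\quad(0\le i<N),\qquad H\circ u_N<t-a,
\]
and $u_N(s)=u(s)$ whenever $\dist(u(s),C)\ge\eps$.
\end{lemma}

\begin{proof}
For $0\le\tau\le a$ the function $H_\tau=H-\tau w$ satisfies $|\nabla H_\tau|\ge\delta/2$ on the given neighborhood of $C$. Take $\eta$ from Lemma~\ref{lem:step}, and choose $a=\tau_0>\tau_1>\dots>\tau_N=0$ with differences less than $\eta$. We construct the maps $u_i$ so that
\begin{equation}\label{eq:level}
H_{\tau_i}\circ u_i<t-a .
\end{equation}
This implies $H\circ u_i<t$, and for $i=N$ it says $H\circ u_N<t-a$. It holds for $u_0=u$, since $w\circ u=1$.

Suppose that $u_i$ satisfies (\ref{eq:level}), and let $z$ be one of its values. Then $H_{\tau_{i+1}}(z)<t-a+\eta$. If $H_{\tau_{i+1}}(z)\ge t-a$, then $w(z)\ne0$ and $t-a\le H(z)<t$, so $z\in C$. Thus Lemma~\ref{lem:step} applies to $u_i$ with the parameter $\tau_{i+1}$ and the level $t-a$, and it gives $u_{i+1}$. Values at distance at least $\eps$ from $C$ are never changed.
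\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Assume the theorem for spheres of dimension less than $k$, and let $u:S^k\to B(z,r/2)\cap\{H<t\}$ be continuous. Choose $t'<t$ with $H\circ u<t'$. Choose $\eps>0$ so that $|H(x)-H(y)|<t-t'$ whenever $x,y\in B$ and $|x-y|<\eps$. Let $a=\delta r/10$. Take a smooth function $w$ with values in $[0,1]$ such that $w=1$ on $B(z,r/2)$, $w=0$ off $B(z,3r/4)$, and $|\nabla w|\le5/r$. Then $a|\nabla w|\le\delta/2$.

Apply Lemma~\ref{lem:chain} on $\Omega=\interior B$, with $t'$ in place of $t$. By the choice of $\eps$, the linear homotopy between $u_i$ and $u_{i+1}$ stays in $B\cap\{H<t\}$. So $u$ is homotopic to $u_N$ in this set. As $|H-A|\le a/2$ on $B$, we have
\[
u_N(S^k)\subset B\cap\{H<t-a\}\subset B\cap\{A<t-a/2\}\subset B\cap\{H<t\}.
\]
The set $B\cap\{A<t-a/2\}$ is convex, so $u_N$ is null-homotopic in it. This completes the induction.
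\end{proof}

Both lemmas now hold for every $k$, and the remaining results on gradients follow.

\begin{proof}[Proof of Theorem~\ref{thm:push}]
Use Lemma~\ref{lem:step} with $w=0$, $t=0$ and $C=u(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
If the conclusion fails, there are $b,\delta>0$ such that $|\nabla H|\ge\delta$ on $\{|H-c|<2b\}$ and $H\circ e<c-2b$. Take an extension $u$ of $e$ with $H\circ u<c+b$. Choose a smooth, compactly supported $w:\R^n\to[0,1]$ with $w=1$ on $u(P)$ and $2b|\nabla w|\le\delta/2$. Apply Lemma~\ref{lem:chain} with $t=c+b$, $a=2b$, and with $\eps$ smaller than the distance between the disjoint compact sets $e(P_0)$ and $C$. Then $u_N$ extends $e$ and $H\circ u_N<c-b$, contrary to the definition of $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:conn}}

Throughout this section $n\ge2$, and all sets are subsets of $I^n$. The preimage of an open set under a connectivity map need not be open. We shall replace preimages by open sets in such a way that pairs which are disjoint or nested remain disjoint or nested. This operation can be repeated along a composition.

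A \emph{patch} is a non-empty connected open set of diameter less than $1/2$ whose boundary is connected. Since no point separates $I^n$, the boundary of a patch has positive diameter. The next lemma goes back to \cite{Ha,St}, and we include its proof for completeness.

\begin{lemma}\label{lem:patch}
\begin{itemize}
\item[\rm(i)] Two patches with disjoint boundaries are disjoint, or one contains the other.
\item[\rm(ii)] If $f:I^n\to I^n$ is a connectivity map and $W$ is an open set containing $f(x)$, then there are patches $U\ni x$ of arbitrarily small diameter with $f(\partial U)\subset W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that the patches $U,U'$ meet and neither contains the other. Being connected, $U$ meets $\partial U'$. Since $\partial U'$ is connected and misses $\partial U$, we get $\partial U'\subset U$. Likewise $\partial U\subset U'$. Then $U\cup U'$ is open and closed and has diameter less than $1$, which is impossible.

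(ii) Let $B\ni x$ be a small open box, so that $I^n\setminus B$ is connected. Peripheral continuity gives an open $U_0$ with $x\in U_0\subset B$ and $f(\partial U_0)\subset W$. Let $U_1$ be the component of $U_0$ containing $x$, let $E$ be the component of $I^n\setminus U_1$ containing $I^n\setminus B$, and put $U=I^n\setminus E$.

Then $U$ is open and $x\in U\subset B$. It is connected, because it is the union of $U_1$ and some components of $I^n\setminus U_1$, each of which meets $\cl U_1$. By local connectedness, $\partial U=\partial E\subset\partial U_1\subset\partial U_0$. Finally, $\partial U=E\cap\cl U$ is connected by unicoherence.
\end{proof}

A \emph{marked set} is a pair $(V,a)$, where $V$ is a non-empty open set and $a>0$. We write $(V,a)\le(V',a')$ if $V\subset V'$ and $a\le a'$. Two marked sets are \emph{compatible} if they are comparable in this order or their underlying sets are disjoint.

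Let $f:I^n\to I^n$ be a connectivity map. Denote by $\mathcal P(V,a)$ the family of all patches $U$ with
\[
\diam U<a\quad\text{and}\quad f(\partial U)\subset V .
\]
A \emph{pullback} of $(V,a)$ under $f$ is a marked set $(O,b)$, where $O$ is a component of the union of $\mathcal P(V,a)$ and
\[
b=\min(a,\diam O).
\]
Note that $O$ is the union of those members of $\mathcal P(V,a)$ that meet it. If $f(x)\in V$, then by Lemma~\ref{lem:patch}(ii) exactly one pullback of $(V,a)$ contains $x$.

\begin{lemma}\label{lem:compatible}
Pullbacks under $f$ of compatible marked sets are compatible.
\end{lemma}

\begin{proof}
Let $(O,b)$ and $(O',b')$ be pullbacks of the compatible marked sets $(V,a)$ and $(V',a')$. We may assume that $O\cap O'\ne\emptyset$.

If $(V,a)\le(V',a')$, then $\mathcal P(V,a)\subset\mathcal P(V',a')$. Hence $O\subset O'$ and $b\le b'$. The opposite order is symmetric.

It remains to consider the case $V\cap V'=\emptyset$. Then the members of $\mathcal P(V,a)$ have boundaries disjoint from those of the members of $\mathcal P(V',a')$. If $O=O'$, the two pullbacks are comparable. So by symmetry we may assume that $O'\not\subset O$.

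The connected set $O'$ then contains a point of $\partial O$. Take $U'\in\mathcal P(V',a')$ containing this point. Then $U'\subset O'$, and $U'$ meets $O$ without being contained in it. A patch $U\in\mathcal P(V,a)$ that lies in $O$ cannot contain $U'$. By Lemma~\ref{lem:patch}(i), it is contained in $U'$ or disjoint from $U'$. These patches cover the connected set $O$, and therefore $O\subset U'\subset O'$. Moreover,
\[
b\le\diam O\le\diam U'\le\min(a',\diam O')=b'. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $(V_j,a_j)$ be a decreasing sequence of marked sets with $a_j\to0$ and $f(x)\in V_j$ for all $j$. Let $(O_j,b_j)$ be the pullback of $(V_j,a_j)$ that contains $x$. Then $(O_j,b_j)$ is decreasing, $b_j\to0$, and
\[
f\Bigl(\bigcap_j\cl O_j\Bigr)\subset\bigcap_j\cl V_j .
\]
\end{lemma}

\begin{proof}
Monotonicity was shown in the previous proof, and $b_j\le a_j$. Suppose that $z\in\bigcap_j\cl O_j$ and $f(z)\notin\cl V_m$ for some $m$. Then $z\ne x$. By Lemma~\ref{lem:patch}(ii) there is a patch $U_0\ni z$ with $x\notin U_0$ and $f(\partial U_0)\cap V_m=\emptyset$. Take $j\ge m$ with $a_j<\diam\partial U_0$.

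The connected set $O_j$ meets $U_0$ and contains $x$, so it meets $\partial U_0$. Hence some $U\in\mathcal P(V_j,a_j)$ meets $\partial U_0$. Since $f(\partial U)\subset V_m$, the connected set $\partial U_0$ misses $\partial U$, and thus $\partial U_0\subset U$. This contradicts $\diam U<a_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $h=f_k\circ\dots\circ f_1$, and let $G\subset I^n\times I^n$ be an open set containing the graph of $h$. For $x\in I^n$ and $j\ge1$ put
\[
W_j(x)=\{y\in I^n:|y-h(x)|<1/j\}.
\]
Pull back the marked set $(W_j(x),1/j)$ under $f_k,f_{k-1},\dots,f_1$ in turn. At the step belonging to $f_i$, choose the pullback that contains $f_{i-1}\circ\dots\circ f_1(x)$; for $i=1$ this point is $x$. We end with a marked set whose underlying set $O_j(x)$ is an open neighborhood of $x$.

By $k$ applications of Lemma~\ref{lem:shrink}, the sets $O_j(x)$ decrease, and $h$ takes the constant value $h(x)$ on $\bigcap_j\cl O_j(x)$. So the compact sets
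\[
\cl O_j(x)\times\bigl(B(h(x),2/j)\cap I^n\bigr)
\]
decrease to a subset of the graph of $h$. One of them therefore lies in $G$. Fix such an index $j$, and write $O(x)=O_j(x)$ and $r(x)=1/j$.

From the sets $O(x)$ select a finite cover $O(x_1),\dots,O(x_m)$ of $I^n$ with as few members as possible. No member contains another. If $i\ne l$ and $O(x_i)$ meets $O(x_l)$, then the corresponding marked sets are not compatible. By $k$ applications of Lemma~\ref{lem:compatible}, the two marked balls from which they were obtained are not compatible either. In particular these balls meet. Thus
\begin{equation}\label{eq:overlap}
|h(x_i)-h(x_l)|<r(x_i)+r(x_l)\quad\text{whenever }O(x_i)\cap O(x_l)\ne\emptyset .
\end{equation}

Let $\lambda_1,\dots,\lambda_m$ be a continuous partition of unity subordinate to this cover. Define a continuous map $g:I^n\to I^n$ by
\[
g(z)=\sum_{l=1}^m\lambda_l(z)h(x_l).
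\]
Given $z$, choose $i$ with $r(x_i)$ largest among the indices for which $\lambda_i(z)>0$. Then $z\in O(x_i)$. By (\ref{eq:overlap}), $g(z)$ is a convex combination of points of $B(h(x_i),2r(x_i))\cap I^n$. Hence $(z,g(z))\in G$, and $h$ is almost continuous.

If $h$ had no fixed point, we could take for $G$ the complement of the diagonal. The map $g$ would then contradict Brouwer's theorem.
\end{proof}

\begin{rem}\label{rem:notclosed}
The composition in Theorem~\ref{thm:conn} need not be a connectivity map. Let $f(x)=|\sin(1/x)|$ for $x>0$ and $f(0)=0$, and let $\hat f$ be a connectivity extension as in the Introduction. The projection $(x,y)\mapsto(x,0)$ followed by $(\hat f,0)$ gives the map $(x,y)\mapsto(f(x),0)$. This map is not peripherally continuous at the origin, since the boundary of any small neighborhood meets a vertical line on which $f=1$.
\end{rem}

\section{Counterexamples in the plane}\label{sec:ex}

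A single gradient $\nabla F:K\to K$ always has a fixed point. Indeed, if $F(x)-|x|^2/2$ is largest on $K$ at $x$, then $\langle\nabla F(x)-x,y-x\rangle\le0$ for all $y\in K$, and we may take $y=\nabla F(x)$. For two gradients the situation changes. The reason is a phenomenon found by Buczolich \cite{Bu}: a level set of a differentiable function can branch at a point where the gradient is not zero.

\begin{proposition}
There are gradients $f,g,q$ mapping $Q=[-3,3]^2$ into itself such that $g\circ f$ has no fixed point, and $|g(f(q(z)))-z|>1/2$ for every $z\in Q$.
\end{proposition}

\begin{proof}
Let $F(x,0)=0$ and
\[
F(x,y)=y\Bigl(1+\arctan\frac{x}{\sqrt{|y|}}\Bigr)\qquad(y\ne0).
\]
If $x_0\ne0$, then the factor in parentheses tends to $1+\frac\pi2\sgn x_0$ as $(x,y)\to(x_0,0)$. At the origin we use the estimate $|F(x,y)-y|\le|x|\sqrt{|y|}$. It follows that $F$ is differentiable everywhere and that, with $\sgn0=0$,
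\[
\nabla F(x,0)=\bigl(0,\ 1+\tfrac\pi2\sgn x\bigr).
\]
For $y\ne0$ and $s=x/\sqrt{|y|}$ we have
\[
\nabla F(x,y)=\Bigl(\frac{\sqrt{|y|}\,\sgn y}{1+s^2},\ \ 1+\arctan s-\frac{s}{2(1+s^2)}\Bigr).
\]
On $Q$ both coordinates are less than $3$ in absolute value. Let $f=\nabla F$, let $g(x,y)=(-y,-x)$ be the gradient of $-xy$, and let $q(x,y)=(x,0)$ be the gradient of $x^2/2$. Observe that
\begin{equation}\label{eq:gap}
\bigl|x+1+\tfrac\pi2\sgn x\bigr|\ge\tfrac\pi2-1>\tfrac12\qquad(x\in\R).
\end{equation}

At a fixed point of $g\circ f$ we would have $y=-\partial_1F(x,y)$ and $x=-\partial_2F(x,y)$. Since $\partial_1F$ has the sign of $y$, the first equation forces $y=0$. The second then contradicts (\ref{eq:gap}). Finally, the first coordinate of $g(f(q(x,y)))$ is $-1-\frac\pi2\sgn x$, so (\ref{eq:gap}) proves the last assertion as well.
\end{proof}

\begin{rem}
The same computation shows that $F(x,y)+xy$ has no critical point. Its gradient is continuous off the origin, and on $\partial Q$ it is homotopic in $\R^2\setminus\{0\}$ to $(x,y)\mapsto(y,x)$, which has degree $-1$. So the closure cannot be omitted in Theorem~\ref{thm:darboux}. We do not know whether a composition of just two gradients can move all points by at least a fixed positive distance.
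\end{rem}

\begin{rem}
In Theorem~\ref{thm:conn}, connectivity maps cannot be replaced by Baire-1 maps that preserve connected sets, even if $k=1$. Identify the square topologically with the closed unit disc of the complex plane. Put $f(z)=-z$ for $|z|=1$ and $f(z)=\exp\bigl(i/(1-|z|)\bigr)$ for $|z|<1$. This map has no fixed point. It is Baire-1, since its restrictions to the circle and to the open disc are continuous. A connected set that lies in one of these two parts has a connected image, and one that meets both is mapped onto the whole circle.
\end{rem}

\end{document}
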